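\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{{\bf Interpolation of Ces{\`a}ro spaces by a change of measure}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext[0]{{\it Mathematics Subject Classification}: 46E30, 46B70, 46B42}
\footnotetext[0]{{\it Key words and phrases}: Ces{\`a}ro spaces, real interpolation,
$K$-functional, change of measure, rank one operators}

\vspace{-15mm}

\begin{abstract}
\noindent {\footnotesize Short proofs are given of the interpolation theorems of Astashkin and
Maligranda for Ces{\`a}ro spaces. The equality $(Ces_{p_0}, Ces_{p_1})_{\theta,p} = Ces_p$,
$1 < p_0 < p_1 \leq \infty$, is reduced to the same equality for Lebesgue spaces by one argument,
valid for the half-line, the unit interval and sequences. This argument also identifies the space
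$(Ces_1[0,1], Ces_\infty[0,1])_{1-1/p,p}$. Explicit rank one operators show that interpolation
between $Ces_1[0,1]$ and $Ces_q[0,1]$ cannot produce $Ces_p[0,1]$ for any $1 < p < q \leq \infty$.}
\end{abstract}

\begin{center}
{\bf 1. Introduction and preliminaries}
\end{center}

Astashkin and Maligranda \cite{AM} proved that the Ces{\`a}ro spaces on $[0,\infty)$, on $[0,1]$
and on $\mathbb N$ satisfy
\begin{equation} \label{main}
(Ces_{p_0}, Ces_{p_1})_{\theta,p} = Ces_p, \quad
1 < p_0 < p_1 \leq \infty, \quad 0 < \theta < 1, \quad
\frac1p = \frac{1-\theta}{p_0} + \frac{\theta}{p_1}.
\end{equation}
They also discovered that the condition $p_0 > 1$ cannot be dropped on $[0,1]$. There the couple
$(Ces_1, Ces_\infty)$ yields a weighted Ces{\`a}ro space under the real method, and $Ces_p$,
$1 < p < \infty$, is not an interpolation space for this couple at all. The purpose of this note is to
prove these results in a simpler way.

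On the half-line, (\ref{main}) goes back to the work of Sinnamon \cite{Si} and of Masty{\l}o and
Sinnamon \cite{MS} on level functions and down spaces. In \cite{AM} the three settings are handled
separately, by means of auxiliary couples and reiteration. Le\'snik and Maligranda \cite{LM} later
studied the Calder\'on--Lozanovski{\u\i} construction and the real method for abstract Ces{\`a}ro
spaces, with a description of the K\"othe duals as a main tool. Kiwerski and Tomaszewski \cite{KT}
developed an approach for the half-line and for sequences which rests on the blocking technique of
Grosse-Erdmann \cite{GE}. The proof of the negative result in \cite[Section 7]{AM} combines the
Aronszajn--Gagliardo theorem, characteristic functions of interpolation functors, complemented
subcouples and estimates of the $K$-functional. We also mention the survey \cite{AMs} and the related
papers \cite{AMc} and \cite{Pr}; we have not been able to compare our arguments with the full texts
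of these three.

Our proof of (\ref{main}) rests on the following observation. To each $f$ one can attach a measure
$\nu$ such that the $Ces_p$-norm of $f$ is equivalent to the $L_p(\nu)$-norm of its Ces{\`a}ro mean,
and such that every splitting of this mean in Lebesgue spaces over $\nu$ gives a splitting of $f$ in
Ces{\`a}ro spaces. No duality, block decomposition or reiteration is needed. The negative result is
obtained independently, by computing the norms of an operator of rank one.

We now fix the notation. The set $I$ is $[0,\infty)$ or $[0,1]$ with the Lebesgue measure, or
$\mathbb N = \{1,2,\ldots\}$ with the counting measure. In the last case integrals are sums, and
$\int_0^x$ stands for $\sum_{k=1}^x$. For a measurable function $f$ on $I$ and $0 < x \in I$ put
$$
F(x) = \int_0^x |f(y)|\,dy, \qquad Cf(x) = \frac{F(x)}{x}.
$$
The {\it Ces{\`a}ro space} $Ces_p = Ces_p(I)$, $1 \leq p \leq \infty$, is defined by the norm
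$\|f\|_{Ces(p)} = \|Cf\|_{L_p(I)}$. Thus $Ces_p(\mathbb N)$ is the sequence space $ces_p$. We consider
only functions with $F(x) < \infty$ for all $x < \sup I$, since every space occurring below consists
of such functions. A {\it weight} is a measurable function $w$ with $0 < w < \infty$ a.e., and $L_1(w)$ has the
norm $\int_I |f|w$. By Fubini's theorem, $Ces_1[0,1] = L_1(\ln\frac1x)$ isometrically.

For a Banach couple $(X_0,X_1)$ let
$$
K(t,f;X_0,X_1) = \inf\{\|f_0\|_{X_0} + t\|f_1\|_{X_1} : f = f_0 + f_1\}, \quad t > 0.
$$
The space $(X_0,X_1)_{\theta,p}$ is defined by the norm
$$
\|f\|_{\theta,p} = \Big(\int_0^\infty [t^{-\theta}K(t,f;X_0,X_1)]^p\,\frac{dt}{t}\Big)^{1/p}.
$$
An intermediate space $X$ is an {\it interpolation space} between $X_0$ and $X_1$ if there is a
constant $M$ such that
$\|T\|_{X\to X} \leq M\max_{i=0,1}\|T\|_{X_i\to X_i}$ for every linear operator $T$ on $X_0+X_1$
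which is bounded in both $X_0$ and $X_1$. The spaces $(X_0,X_1)_{\theta,p}$ have this property.
Equality of spaces includes equivalence of norms, and $p' = p/(p-1)$. The constants denoted by $c$, and those
implicit in $\approx$, depend only on the exponents involved.

We quote one theorem of interpolation theory \cite[Theorem 5.2.1]{BL}: if $\nu$ is a $\sigma$-finite
measure, $1 \leq p_0 < p_1 \leq \infty$, $0 < \theta < 1$ and $1/p = (1-\theta)/p_0 + \theta/p_1$, then
\begin{equation} \label{Lp}
(L_{p_0}(\nu), L_{p_1}(\nu))_{\theta,p} = L_p(\nu),
\end{equation}
with constants independent of $\nu$. (This independence is automatic, because (\ref{Lp}) applies to
any countable disjoint union of measure spaces.)

The note is arranged as follows. Section 2 contains the proof of (\ref{main}). In Section 3 the same
argument is applied to couples with an $L_1$-endpoint, including $(Ces_1[0,1], Ces_\infty[0,1])$.
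Section 4, which can be read on its own, contains the negative result.

\vspace{3mm}
\begin{center}
{\bf 2. Ces{\`a}ro spaces as interpolation spaces for the couple $(Ces_{p_0}, Ces_{p_1})$}
\end{center}

We begin with the classical power rule: for $1 < q < \infty$,
\begin{equation} \label{power}
\int_0^x |f|\,F^{q-1} \leq F(x)^q \leq q\int_0^x |f|\,F^{q-1}.
\end{equation}
The left inequality holds because $F$ is non-decreasing. For functions the right one is an equality, by the
chain rule. For sequences it follows by summing the inequalities
$F(k)^q - F(k-1)^q \leq q\,|f(k)|\,F(k)^{q-1}$, where $F(0)=0$.

Given a weight $w$ on $I$, define
$$
N_q(f) = \Big(\int_I |f|\,(Cf)^{q-1}\,w\Big)^{1/q} \quad (1 \leq q < \infty), \qquad
N_\infty(f) = \|f\|_{Ces(\infty)}.
$$
The first lemma is the integration by parts familiar from proofs of Hardy's inequality
(cf. \cite[Theorems 326 and 327]{HLP}, and \cite{BG} for series).

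\begin{lemma} \label{L1}
Let $w = 1$ if $I = [0,\infty)$ or $I = \mathbb N$, and let $w(x) = 1-x$ if $I = [0,1]$. Then
$\|f\|_{Ces(q)} \approx N_q(f)$ for $1 < q \leq \infty$.
\end{lemma}

\begin{proof}
Only $q < \infty$ needs proof. Multiplying (\ref{power}) by $x^{-q}$ and using Fubini's theorem, we get
$$
\|f\|_{Ces(q)}^q \approx \int_I |f(y)|\,F(y)^{q-1}\Big(\int_{\{x\in I:\ x\geq y\}} x^{-q}\,dx\Big)\,dy.
$$
For $I = [0,\infty)$, $[0,1]$ and $\mathbb N$ the inner integral is, respectively,
$$
\frac{y^{1-q}}{q-1}, \qquad \frac{y^{1-q}(1-y^{q-1})}{q-1}, \qquad \sum_{n\geq y} n^{-q}.
$$
In each case it is equivalent to $y^{1-q}w(y)$.
\end{proof}

The second lemma contains the change of measure.

\begin{lemma} \label{L2}
Let $w$ be a weight, $1 \leq p_0 < p_1 \leq \infty$, $0 < \theta < 1$ and
$1/p = (1-\theta)/p_0 + \theta/p_1$. If $(X_0,X_1)$ is a Banach couple of function spaces on $I$ with
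$\|\cdot\|_{X_i} \approx N_{p_i}(\cdot)$, $i = 0,1$, then $\|f\|_{\theta,p} \leq c\,N_p(f)$.
\end{lemma}

\begin{proof}
Fix $f$ with $N_p(f) < \infty$ and put
$$
u = Cf, \qquad d\nu = \frac{|f|}{u}\,w\,dx.
$$
The density is taken to be $0$ on the set $\{u = 0\}$, where $f$ vanishes a.e. The measure $\nu$ is
$\sigma$-finite and $\|u\|_{L_p(\nu)} = N_p(f)$. We claim that for every measurable $A \subset I$,
\begin{equation} \label{cut}
N_q(f\chi_A) \leq 2\,\|u\chi_A\|_{L_q(\nu)}, \qquad 1 \leq q \leq \infty.
\end{equation}
For $q < \infty$ this follows from $C(f\chi_A) \leq u$, since
$$
N_q(f\chi_A)^q \leq \int_A |f|\,u^{q-1}\,w = \int_A u^q\,d\nu.
$$
For $q = \infty$ let $\lambda = \|u\chi_A\|_{L_\infty(\nu)}$, $g = f\chi_A$ and $G(x) = \int_0^x |g|$.
Then $G(y) \leq y\,u(y) \leq \lambda y$ for almost all $y$ with $g(y) \neq 0$. Hence, by (\ref{power}),
$$
G(x)^2 \leq 2\int_0^x |g|\,G \leq 2\lambda x\,G(x),
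$$
that is, $Cg \leq 2\lambda$. This proves (\ref{cut}).

Now let $u = u_0 + u_1$ with $u_i \in L_{p_i}(\nu)$, and take $A = \{|u_0| \geq |u_1|\}$. Then
$u\chi_A \leq 2|u_0|$ and $u\chi_{I\setminus A} \leq 2|u_1|$ $\nu$-a.e. Applying (\ref{cut}) to both
terms of $f = f\chi_A + f\chi_{I\setminus A}$ and taking the infimum over $u_0, u_1$, we obtain
$$
K(t,f;X_0,X_1) \leq c\,K(t,u;L_{p_0}(\nu),L_{p_1}(\nu)), \qquad t > 0.
$$
By (\ref{Lp}), $\|f\|_{\theta,p} \leq c\,\|u\|_{L_p(\nu)} = c\,N_p(f)$.
\end{proof}

\begin{theorem} \label{T1}
Let $I$ be $[0,\infty)$, $[0,1]$ or $\mathbb N$. If $1 < p_0 < p_1 \leq \infty$, $0 < \theta < 1$ and
$1/p = (1-\theta)/p_0 + \theta/p_1$, then
$$
(Ces_{p_0}(I), Ces_{p_1}(I))_{\theta,p} = Ces_p(I).
$$
In particular, $Ces_p(I)$ is an interpolation space for this couple.
\end{theorem}

\begin{proof}
Lemmas \ref{L1} and \ref{L2} give $\|f\|_{\theta,p} \leq c\,\|f\|_{Ces(p)}$. The converse is the usual
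sublinearity argument. If $f = f_0 + f_1$, then $Cf \leq Cf_0 + Cf_1$, so $Cf = u_0 + u_1$ with
$0 \leq u_i \leq Cf_i$. Therefore
$$
K(t,Cf;L_{p_0}(I),L_{p_1}(I)) \leq K(t,f;Ces_{p_0},Ces_{p_1}),
$$
and (\ref{Lp}) yields $\|f\|_{Ces(p)} = \|Cf\|_{L_p(I)} \leq c\,\|f\|_{\theta,p}$.
\end{proof}

\vspace{3mm}
\begin{center}
{\bf 3. Real interpolation spaces for the couples $(L_1(w), Ces_\infty)$}
\end{center}

Lemma \ref{L2} allows $p_0 = 1$, and $N_1$ is the norm of $L_1(w)$. This leads to three further
identifications of \cite{AM} (see Proposition 1 and Theorems 2 and 5 there). Denote by
$Ces_p(\ln\frac ex)[0,1]$ the space with the norm $(\int_0^1 Cf(x)^p\ln\frac ex\,dx)^{1/p}$.

\begin{theorem} \label{T2}
Let $1 < p < \infty$ and $\theta = 1 - 1/p$. Then
\begin{itemize}
\item[$(i)$] $(L_1[0,\infty), Ces_\infty[0,\infty))_{\theta,p} = Ces_p[0,\infty)$;
\item[$(ii)$] $(L_1(1-x)[0,1], Ces_\infty[0,1])_{\theta,p} = Ces_p[0,1]$;
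\item[$(iii)$] $(Ces_1[0,1], Ces_\infty[0,1])_{\theta,p} = Ces_p(\ln\frac ex)[0,1]$.
\end{itemize}
\end{theorem}

\begin{proof}
The three couples are $(L_1(w), Ces_\infty)$ with $w(x) = 1$, $1-x$ and $\ln\frac1x$, respectively.
In each case $N_p$ is equivalent to the norm of the space on the right. For (i) and (ii) this is
Lemma \ref{L1}. For (iii) we multiply (\ref{power}) by $x^{-p}\ln\frac ex$ and argue as in that lemma, using
$$
\int_y^1 x^{-p}\ln\frac ex\,dx \approx y^{1-p}\ln\frac1y, \qquad 0 < y < 1.
$$
Indeed, the ratio of the two sides is positive and continuous, and tends to $1/(p-1)$ as $y \to 0$ and
to $1$ as $y \to 1$. By Lemma \ref{L2}, each space on the right is imbedded in the space on the left.

For the reverse imbeddings put $k(t) = K(t,f;L_1(w),Ces_\infty)/t$. This function is non-increasing, and
$\|f\|_{\theta,p}^p = \int_0^\infty k(t)^p\,dt$. Since $w$ is non-increasing, every decomposition
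$f = f_0 + f_1$ gives
$$
Cf(x) \leq \frac{\|f_0\|_{L_1(w)}}{x\,w(x)} + \|f_1\|_{Ces(\infty)}, \qquad 0 < x < \sup I.
$$
Thus $Cf(x) \leq k(x\,w(x))$, which proves (i). In the other two cases
$x\,w(x) \geq x(1-x) \geq \frac12\min(x,1-x)$, whence
$$
\int_0^1 Cf(x)^p\,dx \leq 2\int_0^{1/2} k(x/2)^p\,dx \leq 4\,\|f\|_{\theta,p}^p.
$$
This proves (ii). In case (iii) write $\tau(x) = x\ln\frac1x$. Then $\ln\frac ex = 2 + \tau'(x)$, and
$\tau'$ is positive exactly on $(0,1/e)$. Consequently,
$$
\int_0^1 Cf(x)^p\ln\frac ex\,dx
\leq 2\int_0^1 Cf(x)^p\,dx + \int_0^{1/e} k(\tau(x))^p\,\tau'(x)\,dx
\leq 9\,\|f\|_{\theta,p}^p,
$$
and (iii) follows.
\end{proof}

\vspace{3mm}
\begin{center}
{\bf 4. Failure of interpolation for the couple $(Ces_1[0,1], Ces_q[0,1])$}
\end{center}

In this section $I = [0,1]$. The case $q = \infty$ of the next theorem is \cite[Theorem 6]{AM}.
Characteristic functions of intervals near $0$ and near $1$ already serve as test functions in
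\cite[Lemmas 3 and 4]{AM}. Here we simply map one onto the other. Testing the interpolation property
on rank one operators is a standard device (see, for example, \cite{CCM}).

\begin{theorem} \label{T3}
If $1 < p < q \leq \infty$, then $Ces_p[0,1]$ is not an interpolation space for the couple
$(Ces_1[0,1], Ces_q[0,1])$.
\end{theorem}

\begin{proof}
For $0 < s < 1/e$ put $\ell = \ln\frac1s > 1$ and $\delta = s\ell < 1$, and define
$$
T_sf = \Big(\frac1s\int_0^s f(y)\,dy\Big)\,g, \qquad g = \frac1\delta\,\chi_{[1-\delta,1]}.
$$
The function $Cg$ vanishes on $(0,1-\delta]$ and equals $(x-1+\delta)/(\delta x)$ on $[1-\delta,1]$. So
$\frac12\chi_{[1-\delta/2,1]} \leq Cg \leq \chi_{[1-\delta,1]}$, and
\begin{equation} \label{g}
\tfrac14\,\delta^{1/r} \leq \|g\|_{Ces(r)} \leq \delta^{1/r}, \qquad 1 \leq r \leq \infty.
\end{equation}
For any $f$ we have $Cf(x) \geq \frac sx\,Cf(s)$ when $x \geq s$. Taking the $L_1$-norm over $[s,1]$ and
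the $L_q$-norm over $[s,2s]$, we get
$$
\|f\|_{Ces(1)} \geq \delta\,Cf(s), \qquad \|f\|_{Ces(q)} \geq \tfrac12\,s^{1/q}\,Cf(s).
$$
Since $|T_sf| \leq Cf(s)\,g$, these inequalities and (\ref{g}) show that
\begin{equation} \label{upper}
\|T_s\|_{Ces_1\to Ces_1} \leq 1, \qquad \|T_s\|_{Ces_q\to Ces_q} \leq 2\,\ell^{1/q}.
\end{equation}
On the other hand, $T_s\chi_{[0,s]} = g$ and
$\|\chi_{[0,s]}\|_{Ces(p)}^p = \int_0^1 \min(1,s/x)^p\,dx \leq p's$. By (\ref{g}),
\begin{equation} \label{lower}
\|T_s\|_{Ces_p\to Ces_p} \geq \tfrac14\,(\ell/p')^{1/p}.
\end{equation}
As $s \to 0$ we have $\ell \to \infty$. Since $1/p > 1/q$, estimates (\ref{upper}) and (\ref{lower})
exclude the existence of an interpolation constant $M$.
\end{proof}

\begin{remark}
{\rm A single operator also witnesses the failure. Let $s_n = \exp(-2^n)$ and
$T = \sum_{n\geq1} n^{-2}\,2^{-n/q}\,T_{s_n}$. By (\ref{upper}), $T$ is bounded in $Ces_1$ and in $Ces_q$.
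All the summands are positive operators, so (\ref{lower}) shows that $T$ is unbounded in $Ces_p$. By the
closed graph theorem, $T$ does not even map $Ces_p$ into itself.}
\end{remark}

\begin{thebibliography}{99}
{\footnotesize

\bibitem{AM} S. V. Astashkin and L. Maligranda, {\it Interpolation of Ces{\`a}ro sequence and function
spaces}, Studia Math. 215 (2013), 39--69. Statement numbers refer to the preprint arXiv:1211.5947.

\bibitem{AMc} S. V. Astashkin and L. Maligranda, {\it Interpolation of Ces{\`a}ro and Copson spaces},
in: Banach and Function Spaces IV, Yokohama Publ., Yokohama 2014.

\bibitem{AMs} S. V. Astashkin and L. Maligranda, {\it Structure of Ces{\`a}ro function spaces: a survey},
Banach Center Publ. 102 (2014), 13--40.

\bibitem{BG} G. Bennett and K.-G. Grosse-Erdmann, {\it On series of positive terms}, Houston J. Math. 31
(2005), 541--586.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, {\it Interpolation Spaces. An Introduction}, Springer,
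Berlin 1976.

\bibitem{CCM} F. Cobos, M. Cwikel and P. Matos, {\it Best possible compactness results of Lions--Peetre
type}, Proc. Edinburgh Math. Soc. 44 (2001), 153--172.

\bibitem{GE} K.-G. Grosse-Erdmann, {\it The Blocking Technique, Weighted Mean Operators and Hardy's
Inequality}, Lecture Notes in Math. 1679, Springer, Berlin 1998.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, {\it Inequalities}, 2nd ed., Cambridge Univ.
Press, Cambridge 1952.

\bibitem{KT} T. Kiwerski and J. Tomaszewski, {\it Arithmetic, interpolation and factorization of
amalgams}, arXiv:2401.05526.

\bibitem{LM} K. Le\'snik and L. Maligranda, {\it Interpolation of abstract Ces{\`a}ro, Copson and Tandori
spaces}, Indag. Math. 27 (2016), 764--785.

\bibitem{MS} M. Masty{\l}o and G. Sinnamon, {\it A Calder\'on couple of down spaces}, J. Funct. Anal. 240
(2006), 192--225.

\bibitem{Pr} D. V. Prokhorov, {\it On interpolation of Ces{\`a}ro function spaces with polynomial weight},
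Sib. Math. J. 66 (2025), no. 2.

\bibitem{Si} G. Sinnamon, {\it Interpolation of spaces defined by the level function}, in: Harmonic
Analysis (Sendai, 1990), ICM-90 Satell. Conf. Proc., Springer, Tokyo 1991.

}
\end{thebibliography}

\end{document}
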